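# Stutter Invariance for Hyperproperties: Normal Forms and Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peled and Wilke proved that the stutter-invariant properties definable in LTL are those definable without the next operator. We determine what becomes of this theorem for sets of traces, which can be stuttered either in lock-step or asynchronously.

For lock-step stuttering, Lück asked whether every invariant formula of synchronous TeamLTL with Boolean negation has a next-free equivalent. We answer this negatively, and give three operators whose addition to the next-free logic captures the invariant formulae exactly.

For asynchronous stuttering we prove a collapse. Every invariant sentence of HyperLTL, FO[<,E] or TeamLTL with Boolean negation is a Boolean combination of next-free statements about single traces. HyperQPTL collapses analogously. Consequently, model checking and satisfiability are decidable for such sentences. For HyperLTL, their model checking problem is EXPSPACE-complete with no bound on quantifier alternation.

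## 1 Introduction

Linear temporal logic (LTL) [23] describes a system through its individual executions, called traces. Lamport [19] argued that a specification should not notice when a state of a trace is repeated, since the number of steps spent in a state depends on the implementation. Such specifications are called *stutter invariant*. Formulae without the next operator $\mathsf X$ are stutter invariant, and Peled and Wilke [22] proved that every stutter-invariant LTL-formula has an $\mathsf X$-free equivalent.

Many requirements, notably in information flow security, compare several traces. They are *hyperproperties* [7], that is, properties of sets of traces. One family of logics for them quantifies over traces. It includes HyperLTL [6], HyperQPTL [24] and the first-order logic FO[<,E] [11]. Another family evaluates temporal formulae directly on sets of traces, called teams. It includes synchronous TeamLTL [17] and its extension TeamLTL($\sim$) by Boolean negation [21]. All of these logics read their traces against one common clock.

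A team can be stuttered in two ways. In *lock-step* stuttering, the same positions are repeated in every trace. Lück [21] introduced this notion and showed that $\mathsf X$-free formulae of TeamLTL($\sim$) are invariant under it. He left open whether the converse holds, as it does for LTL.

In *asynchronous* stuttering, every trace is slowed down separately. This is the appropriate notion for an observer without a clock, as in the observational determinism of Zdancewic and Myers [27]. It led to several asynchronous hyperlogics [2, 3, 13]. Baumeister et al. [2] raised the question of whether the usual asynchronous policies can already be encoded in decidable synchronous logics. Bartocci et al. [1] showed that certain asynchronous independence properties are not definable in HyperLTL. Bozzelli, Peron and Sánchez [4] showed that the asynchronous hyperlogics are not subsumed even by the monadic second-order logic S1S[E] of [8]. These results exclude particular properties. To our knowledge, there has been no description of the asynchronous properties that synchronous logics *can* express.

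**Our contribution.** We characterise the invariant formulae for both notions of stuttering.

First we settle Lück's problem. The converse fails, already for a formula without Boolean negation (Theorem 4). It becomes true after adding an operator that moves to the next change of the team, and two disjunctions that compare when subteams first change (Theorem 7). For HyperLTL no additional operators are needed (Corollary 8).

Next we show that asynchronous invariance removes the ability to compare traces. An invariant sentence can only test which of finitely many trace properties are realised in the team (Theorem 10). We prove this for a two-sorted monadic logic that contains HyperLTL, HyperQPTL, FO[<,E] and TeamLTL($\sim$). The resulting normal form is computable, which gives decidability and complexity results (Theorem 15). Finally, we show that the collapse extends neither to S1S[E] nor to invariance over finite Kripke structures only. Tables 1 and 2 give an overview.

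| Logic | Lock-step invariant fragment | Asynchronously invariant fragment |
|---|---|---|
| TeamLTL($\sim$) | not $\mathsf X$-free (Thm. 4); equals TeamLTL$^c$($\sim$) (Thm. 7) | quasi-flat over $\mathsf X$-free LTL (Cor. 14) |
| HyperLTL | $\mathsf X$-free HyperLTL (Cor. 8) | quasi-flat over $\mathsf X$-free LTL (Cor. 14) |
| FO[<,E] | – | quasi-flat over $\mathsf X$-free LTL (Cor. 14) |
| HyperQPTL | – | quasi-flat over stutter-invariant ω-regular properties (Cor. 14) |
| S1S[E] | – | not quasi-flat (Prop. 18) |

*Table 1. Expressivity results. Quasi-flatness is introduced in Definition 9. A dash marks a case that we do not treat.*

| Logic | Problem | All formulae | Asynchronously invariant formulae (Thm. 15) |
|---|---|---|---|
| HyperLTL | model checking | non-elementary [24] | EXPSPACE-complete |
| HyperLTL | satisfiability | undecidable [10] | decidable |
| TeamLTL($\sim$) | both | third-order arithmetic [21] | decidable |

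*Table 2. Complexity results. In the last column, invariance is a promise on the input.*

## 2 Preliminaries

Let AP be a finite nonempty set of propositions and $\Sigma=2^{\mathrm{AP}}$. A *trace* is a word $t\in\Sigma^\omega$. We write $t[i]$ for its letter at position $i\ge0$, $t[i,\infty]$ for the suffix starting there, and $t[i,j)$ for the factor from position $i$ to position $j-1$. A *team* is a set $T$ of traces, and $T[i,\infty]=\{t[i,\infty]\mid t\in T\}$. A *lasso team* is a finite set of ultimately periodic traces.

**Definition 1** (Synchronous team semantics [17, 21]). The formulae of TeamLTL($\sim$) are built from literals $\ell\in\{p,\neg p\mid p\in\mathrm{AP}\}$ by $\wedge,\vee,\sim,\mathsf X,\mathsf U$, with the following semantics.

$$
\begin{aligned}
T&\models\ell &&\Leftrightarrow\quad t\models\ell\text{ for all }t\in T\\
T&\models\varphi\wedge\psi &&\Leftrightarrow\quad T\models\varphi\text{ and }T\models\psi\\
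T&\models\varphi\vee\psi &&\Leftrightarrow\quad T=T_1\cup T_2\text{ for some }T_1\models\varphi\text{ and }T_2\models\psi\\
T&\models{\sim}\varphi &&\Leftrightarrow\quad T\not\models\varphi\\
T&\models\mathsf X\varphi &&\Leftrightarrow\quad T[1,\infty]\models\varphi\\
T&\models\varphi\,\mathsf U\,\psi &&\Leftrightarrow\quad \text{for some }k,\ T[k,\infty]\models\psi\text{ and }T[j,\infty]\models\varphi\text{ for all }j<k
\end{aligned}
$$

We abbreviate $\top=p\vee\neg p$, $\mathsf F\varphi=\top\,\mathsf U\,\varphi$ and $\mathsf G\varphi={\sim}\mathsf F{\sim}\varphi$. Boolean disjunction is $\varphi\sqcup\psi={\sim}({\sim}\varphi\wedge{\sim}\psi)$. Formulae built from literals by $\wedge,\vee,\mathsf X,\mathsf U,\mathsf G$ belong to TeamLTL. For an LTL-formula $\alpha$, the statement "some trace satisfies $\alpha$" is definable in TeamLTL($\sim$), without $\mathsf X$ if $\alpha$ is $\mathsf X$-free [21].

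A HyperLTL-sentence has the form $Q_1\pi_1\dots Q_k\pi_k\,\theta$. The quantifiers $Q_i\in\{\exists,\forall\}$ range over the team, and $\theta$ is an LTL-formula over the propositions $p_{\pi_i}$, evaluated on the chosen tuple of traces. HyperQPTL also quantifies over propositions that are shared by all traces. FO[<,E] and S1S[E] are first-order and monadic second-order logic over $T\times\mathbb N$, with the order along each trace and a predicate $E$ for having equal positions. Sentences of these logics are compared on nonempty teams.

It is convenient to have a common extension. The logic $\mathcal H_2$ has variables $\pi$ for traces of the team, $i$ for time points, $Y$ for subteams, and $Z$ for sets of time points. Its atoms are
$$p(\pi,i),\qquad i<j,\qquad i=j,\qquad \pi=\pi',\qquad \pi\in Y,\qquad i\in Z.$$
It is closed under Boolean connectives and all four kinds of quantification. The fragment $\mathcal H_1$ has no variables for sets of time points. Both logics extend the two-sorted first-order logic of [1]. HyperLTL, FO[<,E] and TeamLTL($\sim$) translate effectively into $\mathcal H_1$, and HyperQPTL into $\mathcal H_2$; see Appendix A.

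A position $i\geq1$ is a *change point* of $T$ if $t[i]\ne t[i-1]$ for some $t\in T$. We write $c(T)$ for the least change point, and put $c(T)=\infty$ if there is none. The change points cut $\mathbb N$ into intervals called *blocks*, the last of which may be infinite.

A *stuttering function* of $T$ is a strictly increasing $f\colon\mathbb N\to\mathbb N$ with $f(0)=0$ whose range contains all change points of $T$. For such $f$ we put $T[f]=\{t\circ f\mid t\in T\}$.

Two traces are *stutter equivalent*, written $t\approx t'$, if they have the forms $a_0^{m_0}a_1^{m_1}\cdots$ and $a_0^{n_0}a_1^{n_1}\cdots$ with all exponents positive. For teams, $T\approx T'$ means that every trace of either team is stutter equivalent to a trace of the other.

**Definition 2** (Invariance). A formula $\varphi$ is

- *lock-step invariant* [21] if $T\models\varphi\Leftrightarrow T[f]\models\varphi$ for every team $T$ and every stuttering function $f$ of $T$;
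- *asynchronously invariant* if $T\models\varphi\Leftrightarrow T'\models\varphi$ whenever $T\approx T'$.

A lock-step invariant formula has the same truth value on all suffixes $T[i,\infty]$ with $i$ in one block of $T$.

We use the following classical result. It combines the expressive completeness of LTL [14, 12] with the theorem of Peled and Wilke [22].

**Theorem 3.** *Every set of traces that is closed under $\approx$ and definable in FO[<] is definable by an $\mathsf X$-free LTL-formula, which can be computed from the FO[<]-sentence.*

## 3 Next-free TeamLTL and change operators

A team does not record which of its current suffixes came from which trace. Hence a step in which two traces exchange their roles can escape every $\mathsf X$-free formula. This gives the answer to Lück's question.

**Theorem 4.** *The TeamLTL-formula*
$$\chi=\mathsf G\big((p\wedge\mathsf Xp)\vee(\neg p\wedge\mathsf X\neg p)\vee(\neg p\,\mathsf U\,p)\big)$$
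*is lock-step invariant. It is not equivalent to any $\mathsf X$-free formula of TeamLTL($\sim$), even on lasso teams with two traces.*

*Proof.* In the split at a given position, all traces whose value of $p$ is about to change must go to the third part, and the other traces can go to the first two. If the changing traces all lose $p$, or all gain $p$, they satisfy $\neg p\,\mathsf U\,p$ as a team. If both kinds occur, no team containing them satisfies $p$ or $\neg p$, so no such team satisfies $\neg p\,\mathsf U\,p$. Thus $\chi$ says that there is no step in which one trace gains $p$ and another loses it. This is preserved in both directions when passing from $T$ to $T[f]$.

Let $a=\{p\}$, $b=\emptyset$, $u=(bbaa)^\omega$ and $v=(abba)^\omega$. Put
$$T_0=\{au,\,bv\},\qquad T_1=T_0[1,\infty]=\{u,v\}.$$
The trace $u$ changes only at even positions and $v$ only at odd positions, so $T_1\models\chi$. The first step of $T_0$ violates $\chi$.

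Let $\sigma\colon T_0\to T_1$ be the bijection with $\sigma(au)=v$ and $\sigma(bv)=u$. It maps each trace to a stutter equivalent one. As $\mathsf X$-free formulae are lock-step invariant ([21]; see also Proposition 6), they agree on $S$ and $\sigma(S)$ for every $S\subsetneq T_0$. We show by induction that they also agree on $T_0$ and $T_1$.

The two teams have the same set of first letters, which settles literals. The cases $\wedge$ and $\sim$ are immediate. The case $\vee$ follows because $\sigma$ induces a bijection between the covers of $T_0$ and those of $T_1$. For until, we have
$$T_0\models\varphi\,\mathsf U\,\psi\quad\Leftrightarrow\quad T_0\models\psi\ \text{ or }\ (T_0\models\varphi\text{ and }T_1\models\varphi\,\mathsf U\,\psi).$$
By the induction hypothesis, $T_0$ may be replaced by $T_1$ on the right. The resulting condition is equivalent to $T_1\models\varphi\,\mathsf U\,\psi$, since that formula implies $\varphi\sqcup\psi$. ∎

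We now add operators that observe changes but not their distances.

**Definition 5** (TeamLTL$^c$($\sim$)). The logic TeamLTL$^c$($\sim$) is obtained from TeamLTL($\sim$) by removing $\mathsf X$ and adding the following operators.

$$
\begin{aligned}
T&\models\mathsf N\varphi&&\Leftrightarrow\quad c(T)<\infty\text{ and }T[c(T),\infty]\models\varphi\\
T&\models\varphi\vee_{=}\psi&&\Leftrightarrow\quad T=T_1\cup T_2\text{ for some }T_1\models\varphi,\ T_2\models\psi\text{ with }c(T_1)=c(T_2)\\
T&\models\varphi\vee_{<}\psi&&\Leftrightarrow\quad T=T_1\cup T_2\text{ for some }T_1\models\varphi,\ T_2\models\psi\text{ with }c(T_1)<c(T_2)
\end{aligned}
$$

The next proposition is proved by two inductions in Appendix A.

**Proposition 6.** *Every formula of TeamLTL$^c$($\sim$) is lock-step invariant and is equivalent to a formula of TeamLTL($\sim$).*

## 4 Normal Form Theorems

For both kinds of invariance, we stutter the given team until the formula can no longer measure distances in it.

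### 4.1 Lock-step stuttering

In LTL, a formula of $\mathsf X$-depth $d$ cannot measure repetitions of a letter beyond $d+1$; see Kučera and Strejček [18]. We use the same principle. The additional difficulty is that a split can postpone the first change of one part.

**Theorem 7.** *A formula of TeamLTL($\sim$) is lock-step invariant if and only if it is equivalent to a formula of TeamLTL$^c$($\sim$).*

*Proof.* One direction is Proposition 6. For the other, let $\varphi$ be a formula in which $\mathsf X$ is nested to depth $d$. Call a team *slow* if any two of its change points differ by more than $d$. Subteams and suffixes of slow teams are slow.

For every subformula $\xi$ of $\varphi$, say of $\mathsf X$-depth $e\le d$, we define TeamLTL$^c$($\sim$)-formulae $\xi_r$ for $r\in\{1,2,\dots\}\cup\{\infty\}$ such that

- (a) $\xi_r=\xi_\infty$ whenever $r>e$;
- (b) every slow team $T$ satisfies $T\models\xi\Leftrightarrow T\models\xi_{c(T)}$.

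By Proposition 6, all these formulae are lock-step invariant. Property (a) will be visible from the definitions. In the verification of (b), $T$ is slow and $r=c(T)$.

For literals put $\ell_r=\ell$. Further, put $({\sim}\psi)_r={\sim}\psi_r$ and $(\psi\wedge\theta)_r=\psi_r\wedge\theta_r$.

*Case $\xi=\mathsf X\psi$.* Put $\xi_1=\mathsf N\psi_\infty$, and $\xi_r=\psi_{r-1}$ for $r\ge2$, where $\infty-1=\infty$. If $r=1$, then $c(T[1,\infty])>d$. So $T\models\xi$ iff $T[1,\infty]\models\psi_\infty$ iff $T\models\mathsf N\psi_\infty$. If $r\geq2$, then $c(T[1,\infty])=r-1$. So $T\models\xi$ iff $T[1,\infty]\models\psi_{r-1}$. By invariance, this holds iff $T\models\psi_{r-1}$.

*Case $\xi=\psi\vee\theta$.* For $r>e$ put $\xi_r=\psi_\infty\vee\theta_\infty$. This is correct because every $S\subseteq T$ has $c(S)\ge r>e$. For $r\le e$ put
$$\xi_r=(\psi_r\vee_=\theta_r)\sqcup(\psi_r\vee_<\theta_\infty)\sqcup(\theta_r\vee_<\psi_\infty).$$
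By slowness, every $S\subseteq T$ has either $c(S)=r$ or $c(S)>r+d$. In a cover of $T$, at least one part is of the first kind. The three disjuncts list the possible cases.

*Case $\xi=\psi\,\mathsf U\,\theta$.* For finite $s\ge1$ define
$$A_s=\bigwedge_{i=1}^s\psi_i,\qquad W_s=\theta_s\sqcup\Big(\mathsf N\top\wedge\bigsqcup_{j=1}^s\big(\theta_j\wedge\bigwedge_{j<i\le s}\psi_i\big)\Big).$$

Suppose that $S$ is slow and $c(S)=s<\infty$. The suffixes of $S$ at positions $0,\dots,s-1$ have first change points $s,\dots,1$, and they satisfy the same invariant formulae as $S$. Hence $S\models A_s$ iff $\psi$ holds throughout the first block. Likewise, $S\models W_s$ iff $\psi\,\mathsf U\,\theta$ holds in $S$ with a witness in the first block.

By (a), for $s>e$ the formulae $A_s$ and $W_s$ are equivalent to $A_{e+1}$ and $W_{e+1}$. If $c(S)=\infty$, then both $W_{e+1}$ and $\psi\,\mathsf U\,\theta$ hold in $S$ exactly when $\theta_\infty$ does.

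With $m=\min(r,e+1)$, put
$$\xi_r=W_m\sqcup\big(A_m\wedge\mathsf N(A_{e+1}\,\mathsf U\,W_{e+1})\big).$$
Every block of $T$ after the first has length greater than $e$. The truth values of $A_{e+1}$ and $W_{e+1}$ are constant on each block. So at the start of the second block, $A_{e+1}\,\mathsf U\,W_{e+1}$ says that some block contains a witness for the until and that $\psi$ holds throughout the intervening blocks. It therefore agrees with $\psi\,\mathsf U\,\theta$ at that position. This proves (b).

Finally, let $\varphi$ be lock-step invariant and let $T$ be any team. Repeat every position $d+1$ times to obtain $T'$. Then $T'$ is slow, $c(T')>d$, and $T=T'[f]$ for $f(i)=(d+1)i$. Hence
$$T\models\varphi\Leftrightarrow T'\models\varphi\Leftrightarrow T'\models\varphi_\infty\Leftrightarrow T\models\varphi_\infty.\qquad∎$$

Trace variables preserve the identity of traces, so HyperLTL does not have the defect exposed by Theorem 4.

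**Corollary 8.** *A HyperLTL-sentence is lock-step invariant if and only if it is equivalent to an $\mathsf X$-free sentence with the same quantifier prefix.*

*Proof.* Regard a tuple of traces as one trace $w$ over the propositions $p_{\pi_i}$. A stuttering function of a team is one for each of its tuples. So $\mathsf X$-free sentences are invariant.

Conversely, let $\bar Q\bar\pi\,\theta$ be invariant, with $\theta$ of $\mathsf X$-depth $d$. Let $w'$ arise from $w$ by repeating every position $d+1$ times, and put $L=\{w\mid w'\models\theta\}$. This set is FO[<]-definable, because $w'$ is interpretable in $d+1$ copies of $w$.

Read $\theta$ as a TeamLTL($\sim$)-formula on singleton teams. The construction in Theorem 7 gives $L=\{w\mid\{w\}\models\theta_\infty\}$, so $L$ is closed under $\approx$. By Theorem 3, some $\mathsf X$-free $\theta'$ defines $L$. With $T'$ as above,
$$T\models\bar Q\bar\pi\,\theta\Leftrightarrow T'\models\bar Q\bar\pi\,\theta\Leftrightarrow T\models\bar Q\bar\pi\,\theta'.\qquad∎$$

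### 4.2 Asynchronous stuttering

For a set $L$ of traces, let $\exists L$ denote the statement that the team meets $L$.

**Definition 9.** Let $\mathcal L$ be a class of sets of traces. A *quasi-flat sentence over $\mathcal L$* is a finite Boolean combination of statements $\exists L$ with $L\in\mathcal L$.

Written in disjunctive normal form, these are the quasi-flat formulae used for team logics in [20, 15].

**Theorem 10.**

1. *An $\mathcal H_1$-sentence is asynchronously invariant if and only if it is equivalent to a quasi-flat sentence over the $\mathsf X$-free LTL-properties.*
2. *An $\mathcal H_2$-sentence is asynchronously invariant if and only if it is equivalent to a quasi-flat sentence over the stutter-invariant ω-regular properties.*

*Both claims remain true when invariance and equivalence are restricted to lasso teams.*

We divide time into slots and assign one finite word to each slot. In a given slot, every trace either reads that word or stands still. A synchronous formula then cannot tell when the word is replaced by a sufficiently similar one.

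Formally, a *schedule* is a sequence $\bar u=(u_j)_{j\in\mathbb N}$ of nonempty finite words. A *pattern* is a word $x\in(\Sigma\cup\{*\})^\omega$. Together they define the trace
$$x\langle\bar u\rangle=w_0w_1\cdots,\qquad w_j=\begin{cases}u_j&\text{if }x[j]=*,\\ a^{|u_j|}&\text{if }x[j]=a\in\Sigma.\end{cases}$$
The positions of $w_j$ form the *$j$-th slot*. For a set $P$ of patterns, put $P\langle\bar u\rangle=\{x\langle\bar u\rangle\mid x\in P\}$.

**Definition 11.** A congruence $\equiv$ of finite index on $\Sigma^+$ is *adequate* for a sentence $\varphi$ if the following hold.

- Equivalent words have the same first letter and the same last letter.
- If $u_j\equiv v_j$ for all $j$, then $P\langle\bar u\rangle\models\varphi\Leftrightarrow P\langle\bar v\rangle\models\varphi$ for every set $P$ of patterns.

Let $\equiv_k^1$ and $\equiv_k^2$ denote indistinguishability of nonempty finite words by FO[<]-sentences and MSO[<]-sentences, respectively, of quantifier rank $k$. These are computable congruences of finite index, and their classes are definable in the respective logic; see [25].

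**Lemma 12.** *Let $n\in\{1,2\}$ and $k\geq2$. Then $\equiv_k^n$ is adequate for every $\mathcal H_n$-sentence of quantifier rank at most $k$.*

*Proof.* Rank two suffices to specify the first letter, the last letter and the set of letters of a word. Suppose that $u_j\equiv^n_kv_j$ for all $j$. Then $u_j$ is a power of a letter $a$ iff $v_j$ is. In such slots, replace $*$ by $a$ in every pattern of $P$. Neither team changes. Distinct patterns now give distinct traces under either schedule, so both teams are in bijection with $P$.

Consider the $k$-round Ehrenfeucht–Fraïssé game for $\mathcal H_n$ on the two teams. Duplicator answers traces and subteams through these bijections. She answers a time point of slot $j$ by her winning strategy on $u_j$ and $v_j$. If $n=2$, she answers a set of time points by applying these strategies to its intersections with all slots. Each local game receives at most $k$ moves.

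Equality of traces and membership in subteams are preserved by the bijections. The order of time points and their membership in sets are preserved by the local games and the order of slots. Finally, the letter of $x\langle\bar u\rangle$ at a chosen point of slot $j$ is either $x[j]$ or the letter of $u_j$ at that point. In both cases, $x\langle\bar v\rangle$ has the same letter at the answering point. ∎

Fix a congruence $\equiv$ of finite index. A *linked pair* is a pair $(s,e)$ of classes with $se=s$ and $ee=e$ in the quotient semigroup. Let $L_{s,e}$ consist of the traces $y_0y_1\cdots$ with $y_0\in s$ and $y_n\in e$ for $n\geq1$. By Ramsey's theorem, every trace lies in some $L_{s,e}$ [5].

Call two teams *similar* if every trace of either team lies in a common set $L_{s,e}$ with some trace of the other.

**Lemma 13.** *Let $\equiv$ be adequate for $\varphi$. If $\varphi$ is asynchronously invariant, then it has the same truth value on similar teams. If $\varphi$ is asynchronously invariant on lasso teams, then it has the same truth value on similar lasso teams.*

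*Proof.* Let $T$ and $T'$ be similar. Let $I$ be the set of pairs $(t,t')\in T\times T'$ lying in a common $L_{s,e}$. It projects onto both $T$ and $T'$. For each pair in $I$, fix factorisations
$$t=y_0y_1\cdots,\qquad t'=z_0z_1\cdots,\qquad\text{with } y_n\equiv z_n\text{ for all }n.$$

There are only countably many pairs of equivalent words. Choose schedules $\bar u,\bar v$ such that $(u_j,v_j)_{j\in\mathbb N}$ lists exactly these pairs, each infinitely often. For $(t,t')\in I$, choose $j_0<j_1<\cdots$ with $(u_{j_n},v_{j_n})=(y_n,z_n)$. Define a pattern $x$ by
$$x[j]=\begin{cases}\text{the first letter of }y_0&\text{if }j<j_0,\\ *&\text{if }j=j_n,\\ \text{the last letter of }y_n&\text{if }j_n<j<j_{n+1}.\end{cases}$$
Then $x\langle\bar u\rangle\approx t$. As $y_n$ and $z_n$ have the same first and last letters, also $x\langle\bar v\rangle\approx t'$.

Let $P$ be the set of all these patterns. Different patterns may use the same slot, so $I$ need not be countable. We have $P\langle\bar u\rangle\approx T$ and $P\langle\bar v\rangle\approx T'$. Invariance and adequacy give
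$$T\models\varphi\Leftrightarrow P\langle\bar u\rangle\models\varphi\Leftrightarrow P\langle\bar v\rangle\models\varphi\Leftrightarrow T'\models\varphi.$$

For lasso teams, $I$ is finite. An ultimately periodic trace of $L_{s,e}$ can be written as $y_0y_1^\omega$ with $y_0\in s$ and $y_1\in e$, since two cut points of any factorisation are followed by the same suffix. With such factorisations, only finitely many pairs of words are needed. List them periodically. Take $j_0$ in the first period and $j_n$ at a fixed place in the $(n+1)$-st period. Then $P\langle\bar u\rangle$ and $P\langle\bar v\rangle$ are lasso teams, and the same argument applies. ∎

*Proof of Theorem 10.* Quasi-flat sentences over stutter-invariant properties are asynchronously invariant. For the converse, take the adequate congruence of Lemma 12 and choose a word $w_s$ in each class $s$.

Let $\mathrm{tp}(T)$ be the set of linked pairs $(s,e)$ for which $T$ meets $L_{s,e}$. For a set $\Theta$ of linked pairs, put
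$$T_\Theta=\{w_sw_e^\omega\mid(s,e)\in\Theta\}.$$
Every team $T$ is similar to the lasso team $T_{\mathrm{tp}(T)}$. So Lemma 13 gives
$$T\models\varphi\quad\Leftrightarrow\quad T_{\mathrm{tp}(T)}\models\varphi.\tag{1}$$

It remains to make the tests $L_{s,e}$ stutter invariant. Call a position $i$ of $t$ *essential* if $t[i]\neq t[i+1]$ or $t[i,\infty]$ is constant. Let $\natural t$ be the trace formed by the essential positions. Then $\natural t\approx t$, and $t\approx t'$ iff $\natural t=\natural t'$. Put $L^\natural_{s,e}=\{t\mid\natural t\in L_{s,e}\}$, which is closed under $\approx$. Applying (1) to $\{\natural t\mid t\in T\}\approx T$ shows that $\varphi$ is equivalent to
$$\varphi'=\bigsqcup_{\Theta\,:\,T_\Theta\models\varphi}\Big(\bigwedge_{(s,e)\in\Theta}\exists L^\natural_{s,e}\ \wedge\bigwedge_{(s,e)\notin\Theta}{\sim}\exists L^\natural_{s,e}\Big).\tag{2}$$
If $T$ is a lasso team, then so are all teams used in this argument.

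For definability we recall Büchi's description of $L_{s,e}$. A trace $t$ lies in $L_{s,e}$ iff there is $i>0$ with $t[0,i)\in s$ such that infinitely many $j>i$ satisfy
$$t[i,j)\in e\quad\text{and}\quad t[i,l)\equiv t[j,l)\text{ for some }l>j.$$
For necessity, use the cut points of a factorisation. For sufficiency, choose witnesses $j_1<l_1<j_2<l_2<\cdots$. Then $t[j_n,j_{n+1})\equiv t[i,j_{n+1})\in e$ for all $n$.

Hence $L_{s,e}$ is FO[<]-definable in case 1 and MSO[<]-definable in case 2. Relativising the quantifiers to essential positions gives the same for $L^\natural_{s,e}$. In case 1, Theorem 3 provides an $\mathsf X$-free LTL-formula for $L^\natural_{s,e}$. In case 2, the set is ω-regular by Büchi's theorem [5]. ∎

HyperLTL, FO[<,E] and TeamLTL($\sim$) can express $\exists L$ for every LTL-property $L$. HyperQPTL can do so for every ω-regular $L$. All four logics are closed under Boolean operations, which gives the following.

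**Corollary 14.** *HyperLTL, FO[<,E] and TeamLTL($\sim$) define the same asynchronously invariant hyperproperties, namely those that are quasi-flat over the $\mathsf X$-free LTL-properties. Those definable in HyperQPTL are the ones that are quasi-flat over the stutter-invariant ω-regular properties.*

## 5 Computational Properties

A *Kripke structure* $K$ is a finite directed graph with a nonempty set of initial states. Every state has a successor and a label from $\Sigma$. The team $\mathrm{Traces}(K)$ consists of the label sequences of the infinite paths from initial states. Every nonempty lasso team is of this form.

*Model checking* asks whether $\mathrm{Traces}(K)\models\varphi$. *Satisfiability* asks whether some nonempty team satisfies $\varphi$. In the first two claims below, the input sentence is promised to be asynchronously invariant.

**Theorem 15.**

1. *For asynchronously invariant $\mathcal H_2$-sentences, the normal form (2) is computable, and model checking and satisfiability are decidable.*
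2. *For asynchronously invariant HyperLTL-sentences, model checking is EXPSPACE-complete. Hardness holds for $\mathsf X$-free sentences with prefix $\exists\forall^*$.*
3. *Asynchronous invariance is undecidable for HyperLTL, but decidable for its alternation-free fragment.*

*Proof.* *Claim 1.* On a given lasso team, quantifiers over traces and subteams are finite disjunctions or conjunctions. What remains is an MSO[<]-sentence with ultimately periodic predicates, whose truth is decidable [5]. Thus we can test $T_\Theta\models\varphi$ for each $\Theta$ and compute (2).

By (1), $\varphi$ is satisfiable iff $T_\Theta\models\varphi$ for some nonempty $\Theta$. The set $\mathrm{tp}(\mathrm{Traces}(K))$ is computable by emptiness tests for Büchi automata, so (1) also decides model checking.

*Claim 2.* The lower bound is proved in Appendix A. For the upper bound, let $\varphi=Q_1\pi_1\dots Q_k\pi_k\,\theta$, and discard the propositions not occurring in $\varphi$. We construct an adequate congruence from $\theta$ alone, so that alternation does not affect its size. This follows the idea of [1] of lifting an equivalence for the quantifier-free part to teams.

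Take a Büchi automaton over $\Sigma^k$ for $\theta$ with $2^{O(|\theta|)}$ states [26]. The *profile* of a finite word records, for each pair of states, whether there is a run between them and whether there is such a run visiting an accepting state. The profile of a concatenation is computable from the profiles of its factors. Acceptance of an infinite concatenation depends only on the sequence of their profiles.

For $\gamma\in(\Sigma\cup\{*\})^k$ and $u\in\Sigma^+$, let $\gamma\langle u\rangle$ be the word over $\Sigma^k$ whose $i$-th component is $u$ if $\gamma_i=*$, and $\gamma_i^{|u|}$ otherwise. Let $h(u)$ consist of the first letter of $u$, its last letter, and the profiles of $\gamma\langle u\rangle$ for all $\gamma$. Then $h$ is a morphism onto a finite semigroup $S$. Its elements can be stored and multiplied in exponential space.

The kernel of $h$ is adequate for $\varphi$. Indeed, suppose that $h(u_j)=h(v_j)$ for all $j$. Any $k$ patterns then produce the same profile in every slot under $\bar u$ and under $\bar v$. So $\theta$ has the same truth value on the two resulting tuples. The quantifiers may be read as ranging over patterns.

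Put $\Theta=\mathrm{tp}(\mathrm{Traces}(K))$ for this congruence. Equation (1) depends only on adequacy and invariance, so it suffices to evaluate $\varphi$ on $T_\Theta$.

A linked pair $(s,e)$ belongs to $\Theta$ iff some state of $K$ is reached from an initial state along a word of $s$ and lies on a cycle reading a word of $e$. This follows by choosing two cut points with the same state. Guessing these words letter by letter decides membership in $\Theta$ in exponential space. Membership in $S$ is decided in the same way.

Let $s_1,\dots,s_M$ list $S$ in lexicographic order. Let $\bar u$ repeat $w_{s_1},\dots,w_{s_M}$ forever. For $(s,e)\in\Theta$, take the pattern with $*$ in the slot of $s$ in the first period and in the slot of $e$ in every later period. Fill the other slots as in Lemma 13. Since $se=s$, the words of $s$ and $e$ end in the same letter, so the pattern is identical in all periods after the first.

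The set $P$ of these patterns satisfies $P\langle\bar u\rangle\approx T_\Theta$. We may therefore evaluate $\varphi$ on $P\langle\bar u\rangle$, using $k$ nested loops through $\Theta$.

Each choice of $k$ linked pairs gives a tuple of traces of the form $yz^\omega$, where $y$ covers the first period and $z$ the second. The profiles of $y$ and $z$ are products of $M$ profiles, the $j$-th of which is a component of $s_j$. We compute them by running through $S$, without constructing any word $w_s$. These two profiles determine whether $yz^\omega\models\theta$. The whole computation uses exponential space.

*Claim 3.* Given a HyperLTL-sentence $\psi$ and a fresh proposition $q$, consider $\psi\wedge\exists\pi\,\mathsf Xq_\pi$. If $\psi$ is unsatisfiable, this sentence is invariant. Otherwise, take a model of $\psi$ and let $q$ hold exactly at position 1 of every trace. This team satisfies the conjunction, but the team obtained by doubling every first letter does not. So invariance is undecidable, because satisfiability is [10].

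For alternation-free $\varphi$, compute $\varphi'$ by (2), using case 1 of Theorem 10. This computation does not require invariance, and $\varphi'$ is always invariant. Hence $\varphi$ is invariant iff it is equivalent to $\varphi'$. Both $\varphi\wedge\neg\varphi'$ and $\neg\varphi\wedge\varphi'$ can be written with prefix $\exists^*\forall^*$. Satisfiability for that prefix is decidable [10]. ∎

## 6 Connections to Other Logics and Classes of Teams

Kontinen, Sandström and Virtema [15] study a set-based *asynchronous* semantics for TeamLTL($\sim$). Its *left-downward closed* fragment allows only literals, $\wedge,\vee,\sqcup$ and temporal operators under $\mathsf G$ and on the left of $\mathsf U$. The fragment contains all quasi-flat sentences over LTL-properties. They prove that each of its formulae is equivalent to such a sentence; see also [16]. Their translation introduces no occurrence of $\mathsf X$. With Corollary 14, this gives a semantic characterisation of its $\mathsf X$-free part.

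**Corollary 16.** *The $\mathsf X$-free left-downward closed formulae of asynchronous TeamLTL($\sim$) define exactly the asynchronously invariant hyperproperties of synchronous TeamLTL($\sim$), equivalently of HyperLTL or FO[<,E].*

The collapse also gives a uniform test for the encodability question of [2].

**Corollary 17.** *Let $\mathcal P$ be an asynchronously invariant hyperproperty. Suppose that there are nonempty lasso teams $T_n,U_n$, for $n\in\mathbb N$, such that $T_m\cup U_n\in\mathcal P$ iff $m=n$. Then no $\mathcal H_2$-sentence defines $\mathcal P$, even on lasso teams.*

*Proof.* By Theorem 10, a defining sentence would be quasi-flat on lasso teams. For some $m\ne n$, the teams $U_m$ and $U_n$ meet the same ones among its finitely many trace properties. The sentence then agrees on $T_m\cup U_m$ and $T_m\cup U_n$, a contradiction. ∎

For example, let $o$ be an observable proposition and $t_n=(\emptyset\{o\})^n\emptyset^\omega$. Taking $T_n=U_n=\{t_n\}$ excludes observational determinism up to stuttering. Adding a secret proposition to every position of the trace in $T_n$ excludes noninference up to stuttering. This is the requirement that every observation also arises from a trace on which the secret never holds.

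The logic $\mathcal H_2$ quantifies over sets of traces and sets of time points, but not over sets of pairs of these. Theorem 10 depends on this restriction.

**Proposition 18.** *The hyperproperty "the team meets infinitely many $\approx$-classes" is asynchronously invariant and definable in S1S[E]. It is not quasi-flat over any class of trace properties.*

*Proof.* Invariance is clear. Any quasi-flat sentence has the same truth value on a team as on some finite subteam, so it cannot define this property.

For definability, quantify a set $D\subseteq T\times\mathbb N$ that has exactly one element at each time point and at most one on each trace. Thus $D=\{(t_i,i)\mid i\in\mathbb N\}$ with pairwise distinct traces $t_i$. A relation $R\subseteq\mathbb N^2$ is represented by the set $\{(t_i,j)\mid(i,j)\in R\}$. Membership in $R$ is definable from this set, $D$ and $E$, so we can quantify over binary relations on $\mathbb N$.

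Two traces are stutter equivalent iff there is a letter-preserving order isomorphism between their essential positions. We can therefore require $t_i\not\approx t_j$ for all $i\neq j$. ∎

Theorem 10 holds on all teams and on lasso teams. It fails for the intermediate class of teams generated by Kripke structures.

**Example 19.** Let $\mathcal P$ say that, for every $n$, some trace reaches $q$ and changes the value of $p$ at least $n$ times before its first $q$. This hyperproperty is asynchronously invariant. On Kripke structures it is equivalent to the following $\mathcal H_1$-statement:

> There is a trace on which $q$ never holds and $p$ changes infinitely often, and each of its prefixes is a prefix of a trace that reaches $q$.

This statement clearly implies $\mathcal P$. Conversely, a path with more changes before its first $q$ than there are states contains a $q$-free cycle with a change. Repeating this cycle forever gives the required trace.

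Now consider the team consisting of $(\emptyset\{p\})^\omega$ and all $(\emptyset\{p\})^n\{q\}^\omega$ with $n\ge1$. It is generated by a Kripke structure and satisfies $\mathcal P$. Its nonempty finite subteams are also generated by Kripke structures, and they violate $\mathcal P$. Hence no quasi-flat sentence defines $\mathcal P$ on Kripke structures.

## 7 Conclusion

We resolved Lück's question on the converse of stutter invariance for TeamLTL($\sim$). The Peled–Wilke theorem fails for this logic, and three change operators restore it. Under asynchronous stuttering, the synchronous logics contained in $\mathcal H_2$ collapse to Boolean combinations of trace properties. This makes their invariant sentences decidable and removes the cost of further quantifier alternations in HyperLTL model checking.

The following questions remain open.

- Are all three operators of Definition 5 needed in Theorem 7?
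- Is there a syntax for the lock-step invariant formulae of TeamLTL without Boolean negation?
- Which sentences are asynchronously invariant over finite Kripke structures? By Example 19, a normal form must describe limits of traces.
- Is every HyperCTL\*-sentence that is invariant under divergence-sensitive stuttering bisimulation equivalent to a CTL\*-formula?

## A Appendix

**Translations into $\mathcal H_1$ and $\mathcal H_2$.** For HyperLTL, keep the trace quantifiers and apply the standard translation of LTL into FO[<]. For HyperQPTL, also translate quantified propositions into sets of time points. For FO[<,E], replace each variable by a trace variable and a time variable.

For a TeamLTL($\sim$)-formula $\varphi$, we define $\varphi^*(Y,i)$ to express $Y[i,\infty]\models\varphi$. A literal becomes a universal statement about the traces in $Y$. The operators $\wedge,\sim,\mathsf X,\mathsf U$ are translated by their semantic clauses. Finally,
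$$(\varphi\vee\psi)^*(Y,i)=\exists Y_1\exists Y_2\big(Y=Y_1\cup Y_2\wedge\varphi^*(Y_1,i)\wedge\psi^*(Y_2,i)\big).$$
This is correct because a cover of $Y$ induces a cover of $Y[i,\infty]$, and every cover of $Y[i,\infty]$ arises in this way by taking preimages. Apply $\varphi^*$ to the whole team and time 0.

**Proof of Proposition 6.** We show by induction that $T$ and $T[f]$ satisfy the same formulae, for all $T$ and all stuttering functions $f$ of $T$. Literals, $\wedge$ and $\sim$ are immediate.

The map $t\mapsto t\circ f$ is a bijection from $T$ to $T[f]$. For every $S\subseteq T$, the function $f$ is a stuttering function of $S$, and $c(S)=f(c(S[f]))$, where $f(\infty)=\infty$. So covers of $T$ correspond to covers of $T[f]$, with the same comparison between their first change points. This settles $\vee$, $\vee_=$ and $\vee_<$.

Suppose that $f(j)\le i<f(j+1)$. Put $g(0)=0$ and $g(n)=f(j+n)-i$ for $n\geq1$. Then $g$ is a stuttering function of $T[i,\infty]$, and it transforms this team into $T[f][j,\infty]$. By the induction hypothesis, the immediate subformulae agree on these two teams. The cases $\mathsf U$ and $\mathsf N$ follow.

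For the translation into TeamLTL($\sim$), define
$$\mathrm{stay}=\bigwedge_{p\in\mathrm{AP}}\big((p\wedge\mathsf Xp)\vee(\neg p\wedge\mathsf X\neg p)\big),\qquad \mathsf L\varphi=\mathrm{stay}\ \mathsf U\ ({\sim}\mathrm{stay}\wedge\varphi).$$
A team satisfies $\mathrm{stay}$ iff 1 is not one of its change points. Hence $T\models\mathsf L\varphi$ iff $c(T)<\infty$ and $T[c(T)-1,\infty]\models\varphi$.

Moving a subteam $S\subseteq T$ to position $c(T)-1$ preserves all lock-step invariant formulae. The resulting team satisfies $\mathrm{stay}$ iff $c(S)>c(T)$. For lock-step invariant $\varphi$ and $\psi$, we obtain
$$
\begin{aligned}
\mathsf N\varphi&\ \equiv\ \mathsf L\mathsf X\varphi,\\
\varphi\vee_<\psi&\ \equiv\ \mathsf L\big((\varphi\wedge{\sim}\mathrm{stay})\vee(\psi\wedge\mathrm{stay})\big),\\
\varphi\vee_=\psi&\ \equiv\ \mathsf L\big((\varphi\wedge{\sim}\mathrm{stay})\vee(\psi\wedge{\sim}\mathrm{stay})\big)\sqcup\big(\mathsf G\,\mathrm{stay}\wedge(\varphi\vee\psi)\big).
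\end{aligned}
$$
Applying these equivalences inductively removes the three operators. ∎

**Lower bound in Theorem 15(2).** We reduce from the EXPSPACE-complete exponential corridor tiling problem; see [9]. An instance consists of $n\ge1$ in unary, a finite set $D$ of tiles, relations $H,V\subseteq D^2$, and tiles $d_0,d_1$. It asks whether some grid with $2^n$ columns and finitely many rows can be tiled so that horizontal neighbours are in $H$, vertical neighbours are in $V$, the first cell carries $d_0$, and the last cell carries $d_1$.

Use one proposition for each symbol in $(\{1,\dots,n\}\times\{0,1\})\cup D\cup\{\#\}$. A *cell* is a word $(1,b_1)\cdots(n,b_n)\,d$, representing the tile $d$ with column address $b_1\dots b_n$, least significant bit first. A Kripke structure $K$ of polynomial size generates exactly the infinite sequences of cells and the nonempty finite sequences of cells followed by $\#^\omega$.

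On the trace $\pi$, put $\mathrm{tile}=\bigvee_{d\in D}d$ and $\mathrm{start}=(1,0)\vee(1,1)$. At the start of a cell, the formulae
$$
\begin{aligned}
\mathrm{bit}_i&=\neg\mathrm{tile}\ \mathsf U\ (i,1),\\
\mathrm{is}_d&=\neg\mathrm{tile}\ \mathsf U\ d,\\
\mathrm{next}(\alpha)&=\neg\mathrm{tile}\ \mathsf U\ \big(\mathrm{tile}\wedge(\mathrm{tile}\ \mathsf U\ (\mathrm{start}\wedge\alpha))\big)
\end{aligned}
$$
say, respectively, that its $i$-th address bit is 1, that its tile is $d$, and that a following cell exists and satisfies $\alpha$. With them we write an $\mathsf X$-free formula $\theta_0$ of polynomial size stating the following.

- The symbol $\#$ occurs.
- The first cell has address $0$ and tile $d_0$. The last cell has address $2^n-1$ and tile $d_1$.
- Every cell with a successor satisfies $\bigwedge_i\big((\mathrm{bit}_i\oplus\mathrm{next}(\mathrm{bit}_i))\leftrightarrow\bigwedge_{j<i}\mathrm{bit}_j\big)$, where $\oplus$ is exclusive or. That is, addresses increase by one modulo $2^n$.
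- The tile of every cell with address other than $2^n-1$ is $H$-related to the tile of the next cell.

For the vertical constraint, further traces select a column. Put
$$\beta_i=\mathsf{GF}\#_{\pi_i},\qquad \mathrm{hit}=\mathrm{start}\wedge\bigwedge_{i=1}^n(\mathrm{bit}_i\leftrightarrow\beta_i),$$
and let
$$\varphi=\exists\pi\,\forall\pi_1\dots\forall\pi_n\Big(\theta_0\wedge\bigwedge_{(d,d')\notin V}\mathsf G\big(\mathrm{hit}\wedge\mathrm{is}_d\to\neg\,\mathrm{next}(\neg\mathrm{hit}\ \mathsf U\ (\mathrm{hit}\wedge\mathrm{is}_{d'}))\big)\Big).$$

The truth value of $\beta_i$ is independent of the time point and depends only on the $\approx$-class of $\pi_i$. Once these values are fixed, the quantifier-free part is an $\mathsf X$-free formula about $\pi$. Thus $\varphi$ is asynchronously invariant on all teams.

In $\mathrm{Traces}(K)$, each $\beta_i$ can take both truth values. The universal quantifiers therefore run through all column addresses, and the last conjunct checks $V$ on consecutive cells of the selected column. So $\mathrm{Traces}(K)\models\varphi$ iff the required tiling exists. ∎
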